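\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\He}{\mathcal H_e}
\newcommand{\Hi}{\mathcal H_i}
\newcommand{\Te}{\mathcal T_\ve}
\newcommand{\jj}{\mathbf j}
\newcommand{\Ion}{I_{\rm ion}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the multidomain limit\\ for nerve bundles with random structure}
\author{Claude}
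\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettersson, Rybalko and Rybalko showed that the electric potential in a bundle of many randomly placed axons, with field-dependent conductivities and FitzHugh--Nagumo membranes, is described in the limit by a multidomain system. We give a short proof of their theorem. After stochastic unfolding in the bulk and on the membranes, the microscopic and the effective problem are weak equations of the same form, posed on two different linear spaces. Two linear lemmas relate these spaces, and one Gronwall estimate handles all the nonlinear terms. The argument needs no uniform bounds on time derivatives and admits square integrable initial data. It gives strong two-scale convergence of the potential and of its gradient, and convergence on the membranes that is uniform in time.
\end{abstract}

\noindent\textbf{Key words.} Nerve bundles, multidomain model, nonlinear conductivity, stochastic homogenization, unfolding.

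\smallskip
\noindent\textbf{MSC codes.} 35B27, 35K57, 35K61, 92C30.

\section{Introduction}
A nerve fascicle contains a large number of parallel axons of unequal diameters. An isolated axon is well described by a cable equation with Hodgkin--Huxley or FitzHugh--Nagumo kinetics \cite{HH,FH,Nag}. Inside a fascicle the axons share one extracellular space and therefore influence each other. Resolving every membrane is costly, so bidomain equations have been proposed as an averaged description \cite{BR,MP}.

For periodic tissues such equations have been justified by $\Gamma$-convergence \cite{PSC} and by two-scale methods \cite{AABG,GK}. Periodic bundles of axons were treated in \cite{JMPR}, and randomly placed identical axons in \cite{PRR23}. In \cite{PRR}, Pettersson, Rybalko and Rybalko allowed random radii and conductivities that depend on the field strength. Their limit is a multidomain model, in which the intracellular potential remains random and is constant across each axon.

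The proof in \cite{PRR}, the only one we know of, has several stages. An exponential substitution makes the system monotone. Time derivatives and fourth powers of traces are estimated. The two-scale limits of the traces are identified by smoothing the Palm measure, following \cite{PP}. Extracellular test functions are obtained from an auxiliary nonlinear boundary value problem, which has to be homogenized in its turn. Finally, the limit equation is recovered by Minty's method.

The present paper proves the theorem without any of these stages. We use three observations.
\begin{itemize}
\item By the Campbell formula, unfolding is an isometry on the membranes as well as in the bulk. All convergences thus take place in fixed Lebesgue spaces.
\item A function that is constant across each axon unfolds to a member of the limit class, translated in $x$ by $O(\ve)$ (Lemma \ref{lm:shift}). The identification of traces then reduces to the Poincar\'e inequality on a disc.
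\item The distance from the microscopic solution to any test function is controlled by the residual of that test function (Lemma \ref{lm:comparison}). For explicit test functions built from the effective solution, the residual is a sum of products of a strongly and a weakly convergent factor, and its limit is small.
\end{itemize}
Besides basic facts on Sobolev spaces, the proof quotes only the Campbell formula, the Weyl decomposition, and the classical existence theory for monotone parabolic equations.

Most of the tools have a history. Stochastic unfolding, a counterpart of periodic unfolding \cite{CDG}, is due to Neukamm and Varga \cite{NV} and to Heida, Neukamm and Varga \cite{HNV}. The latter paper is the closest to ours in method. It treats gradient flows without interfaces, by convex duality. Two-scale convergence with respect to random measures was developed in \cite{ZP}; see also \cite{Heida}. The first step of Lemma \ref{lm:compactness} repeats the compactness argument of \cite{BMW,HNV}. Strong convergence is deduced from monotonicity and oscillating test functions in the stationary periodic setting of \cite{Allaire}. Our two linear lemmas are the two halves of a convergence of subspaces in the spirit of Mosco \cite{Mosco}, known in numerical analysis as limit-conformity and consistency \cite{GDM}. From \cite{PRR} we keep two devices: averaging over the cross section of an axon, and freezing intracellular test functions at its centre.

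One hypothesis needs a comment. We assume that the initial membrane potentials converge \emph{strongly} two-scale. In \cite{PRR} this is presented as a consequence of the other assumptions and is used in the proof. It does follow from them for deterministic data. For random data it must be assumed, and it is necessary, being the case $t=0$ of the conclusion.

Sections \ref{sec:geometry} and \ref{sec:2scale} describe the geometry and the unfolding. The microscopic problem is stated in Section \ref{sec:setup}, and the effective problem and the theorem in Section \ref{sec:result}. Section \ref{sec:proof} contains the proof. Appendix \ref{sec:data} compares our assumptions on the data with those of \cite{PRR}.

\section{Geometry of the fascicle}\label{sec:geometry}
Let $G=(0,L)\times S$, where $S\subset\R^2$ is a bounded Lipschitz domain. The lateral boundary of $G$ is $\Sigma$, and its bases are $S_0$ and $S_L$. We write $x=(x_1,x')$ and $\nabla=(\partial_1,\nabla')$, and regard a vector of $\R^2$ as a vector of $\R^3$ with zero first component.

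Let $(\Omega,\mathcal F,\PP)$ be a probability space with expectation $\E$ and with $L^2(\Omega)$ separable. Let $T_y$, $y\in\R^2$, be a jointly measurable, measure preserving and ergodic group of transformations of $\Omega$. The set $A(\omega)\subset\R^2$ is an infinite union of open discs $A_k(\omega)$ with measurable centres $y_k(\omega)$ and radii $r_k(\omega)$. After an invariant null set has been discarded, the following conditions hold for all $\omega$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\dist(A_k(\omega),A_l(\omega))\ge d_0>0$ for $k\ne l$.
\item\label{H2} $0<\underline r<r_k(\omega)<\overline r$ for all $k$.
\item\label{H3} $A(T_y\omega)=A(\omega)-y$ for all $y\in\R^2$.
\end{enumerate}
The upper bound on the gaps between the discs imposed in \cite{PRR} will not be needed. Set
\[
\A=\{\omega:0\in A(\omega)\},\qquad \mathcal M=\{\omega:0\in\partial A(\omega)\},\qquad \bar\A=\A\cup\mathcal M,
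\]
and note that $\PP(\mathcal M)=0$. For $\omega\in\bar\A$, let $c(\omega)$ and $r(\omega)$ be the centre and the radius of the closed disc containing the origin. Both are set to zero outside $\bar\A$.

The axons are the cylinders $(0,L)\times\ve A_k(\omega)$ for which $\ve A_k(\omega)$ lies in $S$ at a distance greater than $d_0\ve$ from $\partial S$. Their union is $F_\ve(\omega)$, the union of their lateral boundaries is the membrane $M_\ve(\omega)$, and $G_\ve(\omega)=G\setminus\overline{F_\ve(\omega)}$ is the extracellular domain. Constants $C$ never depend on $\ve$ or $\omega$.

\section{Two-scale convergence in the mean and unfolding}\label{sec:2scale}
The Palm measure $\mu$ of the arc length on $\partial A(\omega)$ is the measure on $\Omega$ characterized by the Campbell formula \cite{Mecke}: for all measurable $f\ge0$,
\begin{equation}\label{eq:Campbell}
\E\int_{\partial A(\omega)}f(y,T_y\omega)\,ds(y)=\int_\Omega\int_{\R^2}f(y,\omega)\,dy\,d\mu(\omega).
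\end{equation}
It is concentrated on $\mathcal M$, and it is finite by \ref{H1} and \ref{H2}.

Let $L^p_\PP$ and $L^p_\mu$ be the Lebesgue spaces on $G\times\Omega$ for the measures $dx\,d\PP$ and $dx\,d\mu$. Let $L^p_\ve$ be the Lebesgue space on $\{(x,\omega):x\in M_\ve(\omega)\}$ for the measure $\ve\,dS\,d\PP$. The corresponding pairings are $(\cdot,\cdot)_\PP$, $(\cdot,\cdot)_\mu$, $(\cdot,\cdot)_\ve$, and the $L^2$ norms are $\|\cdot\|_\PP$, $\|\cdot\|_\mu$, $\|\cdot\|_\ve$. Functions are extended by zero outside their domains. The unfolding operator is
\[
(\Te f)(x,\omega)=f(x,T_{-x'/\ve}\omega).
\]
It commutes with $\partial_1$. The invariance of $\PP$, and \eqref{eq:Campbell} with $y=x'/\ve$, give
\[
\E\int_G f\,dx=\int_\Omega\int_G\Te f\,dx\,d\PP,\qquad
\ve\,\E\int_{M_\ve}f\,dS=\int_\Omega\int_G\Te f\,dx\,d\mu
\]
for functions on $G$ and on $M_\ve$, respectively. Hence $\Te:L^p_\PP\to L^p_\PP$ and $\Te:L^p_\ve\to L^p_\mu$ are isometries. The discs removed near $\partial S$ enter only through $\kappa_\ve=\Te\chi_{\overline{F_\ve}}$, which satisfies
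\begin{equation}\label{eq:kappa}
0\le\kappa_\ve\le\chi_{\bar\A},\qquad
\kappa_\ve=\chi_{\bar\A}\quad\text{if }x\in G,\ \dist(x',\partial S)>(d_0+2\overline r)\ve .
\end{equation}

\begin{definition}\label{def:2scale}
Let $1<p<\infty$. A family $f_\ve$ in $L^p_\PP$ or in $L^p_\ve$ converges (strongly) stochastically two-scale in the mean to $f$ if $\Te f_\ve$ converges to $f$ weakly (strongly) in $L^p_\PP$ or in $L^p_\mu$, respectively. For functions of time, the same terms are used at fixed $t$ and in $L^p(0,T;\,\cdot\,)$.
\end{definition}

These are the notions of \cite{BMW,PRR}. Indeed, $\Te$ turns the oscillating test function $\varphi(x,T_{x'/\ve}\omega)$ into $\varphi(x,\omega)$, and strong convergence in $L^p$ is equivalent to weak convergence together with convergence of the norms.

We call a measurable function on $\bar\A$ \emph{constant on discs} if $f(\omega)=f(T_{c(\omega)}\omega)$. Equivalently, $f(T_y\omega)=f(T_{y_k}\omega)$ for all $y\in\overline{A_k(\omega)}$. The function may also depend on $x$ as a parameter. In that case we define
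\[
f^\ve(x,\omega)=f(x_1,\ve y_k,T_{y_k}\omega)\quad\text{on the closure of the $k$th axon.}
\]
For any function on $(0,L)\times\R^2\times\Omega$ we also define the shift
\[
(\tau_\ve f)(x,\omega)=f(x_1,x'+\ve c(\omega),\omega).
\]
At fixed $\omega$ this is a translation in $x'$ by at most $\ve\overline r$. Therefore, in $L^p$ with $p<\infty$, and for both measures $dx\,d\PP$ and $dx\,d\mu$, the operator $\tau_\ve$ is an isometry that commutes with $\partial_1$ and tends strongly to the identity. So does its inverse and adjoint $\tau_{-\ve}$. In particular, for both measures,
\begin{equation}\label{eq:weak-shift}
f_\ve\wto f\ \text{ in }L^2\quad\Longrightarrow\quad\tau_\ve f_\ve\wto f\ \text{ in }L^2 .
\end{equation}

\begin{lemma}[Functions constant across the axons]\label{lm:shift}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $f(\omega)\ge0$ is constant on discs, then $\int_\A f\,d\PP=\frac12\int_\Omega rf\,d\mu$.
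\item If $f(x,\omega)$ is constant on discs, then $\Te f^\ve=\kappa_\ve\tau_\ve f$.
\item If $\eta$ is defined on $\overline{F_\ve}$ and is constant on each cross section of each axon, then $\Te\eta=\tau_\ve f$ for a function $f$ on $G\times\bar\A$ that is constant on discs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $h\ge0$ with $\int_{\R^2}h\,dy=1$. For $y\in\overline{A_k(\omega)}$ we have $y+c(T_y\omega)=y_k$. By the invariance of $\PP$,
\[
\int_\A f\,d\PP=\int_\A\int_{\R^2}h(y+c(\omega))f(\omega)\,dy\,d\PP=\E\sum_k\pi r_k^2\,h(y_k)f(T_{y_k}\omega).
\]
The same computation for $\frac12\int rf\,d\mu$, based on \eqref{eq:Campbell}, gives the same sum, because $\frac{r_k}2\cdot2\pi r_k=\pi r_k^2$.

(ii), (iii) In the configuration $T_{-x'/\ve}\omega$, the point $x'$ lies in a closed rescaled disc exactly when $\omega\in\bar\A$. The centre of that disc is then $x'+\ve c(\omega)$. Thus $\Te f^\ve=\kappa_\ve f(x_1,x'+\ve c(\omega),T_{c(\omega)}\omega)$, which is (ii). For (iii), put $f(x,\omega)=(\Te\eta)(x,T_{c(\omega)}\omega)$. This function is constant on discs, and
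\[
\tau_\ve f(x,\omega)=\eta(x_1,x'+\ve c(\omega),T_{-x'/\ve}\omega)=\eta(x,T_{-x'/\ve}\omega).
\]
Both sides vanish if the disc in question has been removed.
\end{proof}

Let $\K$ be the closed subspace of $L^2_\mu$ formed by the functions that are constant on discs, and let $\mathbf P$ be the orthogonal projector onto it. By (i) and \ref{H2}, each $f\in\K$ also determines an element $\chi_\A f$ of $L^2_\PP$, and the norms $\|f\|_\mu$ and $\|\chi_\A f\|_\PP$ are equivalent.

\begin{remark}
Identity (i) appears in \cite{PRR} with another proof. There $\K$ is written $L^2(G;\K_\mu(\A))$ and is defined through functions of $H^1(\Omega)$ whose stochastic gradient vanishes on $\A$. The two descriptions agree. The realizations of such a function are constant on each disc. Conversely, a square integrable $f$ that is constant on discs has the $H^1(\Omega)$ extension $\sum_k\vartheta(|y_k|-r_k)f(T_{y_k}\omega)$, where $\vartheta$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[d_0/2,\infty)$.
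\end{remark}

\section{Problem setup}\label{sec:setup}
The extra- and intracellular conductivities satisfy the following condition.
\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} Each $\sigma\in\{\sigma^e,\sigma^i\}$ is of class $C^1$, with $0<\underline\sigma\le\sigma(s)\le\overline\sigma$ and $\sigma(s)+s\sigma'(s)\ge\underline\sigma$ for $s\ge0$.
\end{enumerate}
The current $\jj^{e,i}(\xi)=\sigma^{e,i}(|\xi|)\xi$ is the gradient of $Q^{e,i}(|\xi|)$, where $Q^{e,i}(s)=\int_0^s\sigma^{e,i}(\varsigma)\varsigma\,d\varsigma$. Its Jacobian is symmetric, with eigenvalues $\sigma(|\xi|)$ and $\sigma(|\xi|)+|\xi|\sigma'(|\xi|)$. Hence both currents obey
\begin{equation}\label{eq:monotone}
(\jj(\xi)-\jj(\tilde\xi))\cdot(\xi-\tilde\xi)\ge\underline\sigma|\xi-\tilde\xi|^2,\qquad|\jj(\xi)|\le\overline\sigma|\xi|.
\end{equation}
Being continuous and of linear growth, they act continuously on $L^2$.

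Let $\jj_\ve=\jj^i$ in $F_\ve$ and $\jj_\ve=\jj^e$ in $G_\ve$. Denote by $[u]=u^i-u^e$ the jump across $M_\ve$, and by $\nu$ the unit normal pointing out of $F_\ve$ on $M_\ve$ and out of $G$ on $\Sigma$. With $\Ion(v,g)=v^3/3-v-g$ and constants $c_m,\theta,a,b>0$, the microscopic problem on the time interval $(0,T)$ is
\begin{equation}\label{eq:micro}
\begin{aligned}
&\dv\jj_\ve(\nabla u_\ve)=0&&\text{in }F_\ve\cup G_\ve,\\
&\ve\big(c_m\partial_tv_\ve+\Ion(v_\ve,g_\ve)\big)=-\jj^i(\nabla u^i_\ve)\cdot\nu=-\jj^e(\nabla u^e_\ve)\cdot\nu&&\text{on }M_\ve,\\
&v_\ve=[u_\ve],\qquad\partial_tg_\ve=\theta v_\ve+a-bg_\ve&&\text{on }M_\ve,\\
&\jj^e(\nabla u^e_\ve)\cdot\nu=J_\ve\ \text{ on }\Sigma,\qquad u_\ve=0&&\text{on }S_0\cup S_L,\\
&v_\ve(0)=V_\ve,\qquad g_\ve(0)=\Gamma_\ve&&\text{on }M_\ve.
\end{aligned}
\end{equation}
Let $\He=\{\varphi\in H^1(G):\varphi=0\text{ on }S_0\cup S_L\}$. We make two assumptions on the data.
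\begin{enumerate}[label=(H\arabic*),start=5]
\item\label{H5} $\Te V_\ve\to V_0$ and $\Te\Gamma_\ve\to\Gamma_0$ in $L^2_\mu$, and $V_0\in\K$.
\item\label{H6} $J_\ve,J_0\in L^2((0,T)\times\Sigma)$, and $J_\ve\to J_0$ in $L^2(0,T;\He')$.
\end{enumerate}

Let $X_\ve$ be the Hilbert space of measurable $\phi(x,\omega)$ such that $\phi(\cdot,\omega)\in H^1(F_\ve\cup G_\ve)$ vanishes on the bases and the norm $\|\nabla\phi\|_\PP$ is finite. A line parallel to the axis stays in one phase, so $\|\phi\|_\PP\le L\|\partial_1\phi\|_\PP$. A solution of \eqref{eq:micro} consists of
\[
u_\ve\in L^2(0,T;X_\ve),\quad v_\ve=[u_\ve]\in C([0,T];L^2_\ve)\cap L^4(0,T;L^4_\ve),\quad g_\ve\in C^1([0,T];L^2_\ve)
\]
that satisfy the initial conditions, the equation for $g_\ve$, and
\begin{equation}\label{eq:weak-micro}
c_m\frac d{dt}(v_\ve,[z])_\ve+(\Ion(v_\ve,g_\ve),[z])_\ve+(\jj_\ve(\nabla u_\ve),\nabla z)_\PP=\E\int_\Sigma J_\ve z\,dS
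\end{equation}
for all $z\in X_\ve$ with $[z]\in L^4_\ve$. In Section \ref{sec:wellposed} we check that there is exactly one solution, and that it coincides with the one obtained by solving \eqref{eq:micro} for each $\omega$.

\section{Effective problem and main result}\label{sec:result}
Let $\mathcal C$ be the span of the functions $\beta(\omega)=\int_{\R^2}h(y)\beta_0(T_y\omega)\,dy$, with $h\in C_0^\infty(\R^2)$ and $\beta_0$ bounded and measurable. Their realizations are smooth with bounded derivatives, and we put $\nabla_\omega\beta=\nabla_y\beta(T_y\omega)|_{y=0}$. We use the Weyl decomposition \cite[Chapter 7]{JKO}, \cite{BMW}:
\[
L^2(\Omega)^2=V^2_{\rm pot}\oplus L^2_{\rm sol}.
\]
Here the space $V^2_{\rm pot}$ of potential fields with zero mean is the closure of $\nabla_\omega\mathcal C$, and $L^2_{\rm sol}$ consists of the fields whose realizations are almost surely divergence free. The effective extracellular current is
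\begin{equation}\label{eq:Phi}
\sigma^e_{\rm hom}=\nabla\Phi,\qquad\Phi(\xi)=\inf_{w\in V^2_{\rm pot}}\int_{\Omega\setminus\A}Q^e(|\xi+w|)\,d\PP,\quad\xi\in\R^3.
\end{equation}
Let $W$ be the closure in $L^2(\Omega\setminus\A)^3$ of the restrictions of fields from $V^2_{\rm pot}$.

\begin{lemma}[Cell problem]\label{lm:cell}
For each $\xi\in\R^3$ there is exactly one $N(\xi)\in W$ such that $\jj^e(\xi+N(\xi))$ is orthogonal to $W$. The map $N$ is continuous, $\|N(\xi)\|\le C|\xi|$, and
\begin{equation}\label{eq:sigma-hom}
\sigma^e_{\rm hom}(\xi)=\int_{\Omega\setminus\A}\jj^e(\xi+N(\xi))\,d\PP .
\end{equation}
\end{lemma}

\begin{proof}
The functional in \eqref{eq:Phi} is continuous and strongly convex on $W$. Its minimum over $W$ therefore equals $\Phi(\xi)$ and is attained at the unique solution $N(\xi)$ of the Euler equation, which is the stated orthogonality. Testing the equations for $\xi$ and $\tilde\xi$ with $N(\xi)-N(\tilde\xi)$ and using \eqref{eq:monotone}, we get
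\[
\underline\sigma\|N(\xi)-N(\tilde\xi)\|\le\|\jj^e(\xi+N(\tilde\xi))-\jj^e(\tilde\xi+N(\tilde\xi))\|.
\]
This gives continuity at $\tilde\xi$ and, since $N(0)=0$, the bound. By convexity and orthogonality, the right-hand side of \eqref{eq:sigma-hom} is a subgradient of $\Phi$ at $\xi$. It is continuous in $\xi$, so it is the gradient.
\end{proof}

The multidomain model of \cite{PRR}, for $u_0^e(t,x)$, $u_0^i(t,x,\omega)$ and $g_0(t,x,\omega)$, is
\begin{equation}\label{eq:hom}
\begin{aligned}
&c_m\partial_tv_0+\mathbf P\Ion(v_0,g_0)=\frac r2\,\partial_1\big(\sigma^i(|\partial_1u^i_0|)\partial_1u^i_0\big)&&\text{in }G\times\mathcal M,\\
&\int_\Omega\big(c_m\partial_tv_0+\mathbf P\Ion(v_0,g_0)\big)\,d\mu=-\dv\sigma^e_{\rm hom}(\nabla u^e_0)&&\text{in }G,\\
&v_0=u_0^i-u_0^e,\qquad\partial_tg_0=\theta v_0+a-bg_0&&\text{in }G\times\mathcal M,\\
&\sigma^e_{\rm hom}(\nabla u^e_0)\cdot\nu=J_0\ \text{ on }\Sigma,\qquad u^e_0=u^i_0=0&&\text{on }S_0\cup S_L,\\
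&v_0(0)=V_0,\qquad g_0(0)=\Gamma_0&&\text{in }G\times\mathcal M,
\end{aligned}
\end{equation}
where $\mathbf P\Ion(v_0,g_0)$ stands for $v_0^3/3-v_0-\mathbf Pg_0$. Let
\[
\Hi=\{\psi\in\K:\partial_1\psi\in\K,\ \psi=0\text{ on }S_0\cup S_L\},
\]
so that $\He\subset\Hi$. A solution of \eqref{eq:hom} consists of $u^e_0\in L^2(0,T;\He)$,
\[
v_0\in C([0,T];\K)\cap L^2(0,T;\Hi)\cap L^4(0,T;L^4_\mu),\qquad g_0\in C^1([0,T];L^2_\mu)
\]
that satisfy the initial conditions, the equation for $g_0$, and
\begin{multline}\label{eq:weak-hom}
c_m\frac d{dt}(v_0,\psi)_\mu+(\Ion(v_0,g_0),\psi)_\mu+\int_G\sigma^e_{\rm hom}(\nabla u^e_0)\cdot\nabla\varphi\,dx\\
+\frac12\big(r\sigma^i(|\partial_1u^i_0|)\partial_1u^i_0,\partial_1(\varphi+\psi)\big)_\mu=\int_\Sigma J_0\varphi\,dS
\end{multline}
for all $\varphi\in\He$ and $\psi\in\Hi\cap L^4_\mu$, with $u_0^i=u_0^e+v_0$. The choice $\psi=0$ determines $u_0^e$ from $v_0$. The choice $\varphi=0$ then gives the nonlocal evolution equation for $v_0$ in terms of which the result of \cite{PRR} is stated.

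We now give \eqref{eq:weak-hom} the form of \eqref{eq:weak-micro}. For a triple $U=(\varphi,w,\psi)$ in $X_0=\He\times L^2(G;W)\times\Hi$, put
\[
U^e=\varphi,\qquad[U]=\psi,\qquad DU=\chi_{\Omega\setminus\A}(\nabla\varphi+w)+\chi_\A\,\partial_1(\varphi+\psi)\,e_1,
\]
where $e_1=(1,0,0)$. Let $\jj_0=\jj^i$ on $\A$ and $\jj_0=\jj^e$ elsewhere. By Lemmas \ref{lm:cell} and \ref{lm:shift}(i), equation \eqref{eq:weak-hom} says that $U_0=(u^e_0,N(\nabla u^e_0),v_0)\in L^2(0,T;X_0)$ satisfies
\begin{equation}\label{eq:two-scale}
c_m\frac d{dt}(v_0,[Z])_\mu+(\Ion(v_0,g_0),[Z])_\mu+(\jj_0(DU_0),DZ)_\PP=\int_\Sigma J_0Z^e\,dS
\end{equation}
for all $Z\in X_0$ with $[Z]\in L^4_\mu$. Conversely, if a triple solves \eqref{eq:two-scale}, then testing with $Z=(0,w,0)$ shows that its middle component is $N(\nabla u_0^e)$. The two formulations are thus equivalent.

\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H6}. Then problems \eqref{eq:micro} and \eqref{eq:hom} are uniquely solvable and, as $\ve\to0$,
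\begin{align}
\Te v_\ve\to v_0,\quad\Te g_\ve&\to g_0&&\text{in }C([0,T];L^2_\mu),\label{eq:conv1}\\
\Te v_\ve&\to v_0&&\text{in }L^4(0,T;L^4_\mu),\label{eq:conv2}\\
\Te u_\ve\to u_0,\quad\Te\nabla u_\ve&\to DU_0&&\text{in }L^2(0,T;L^2_\PP),\label{eq:conv3}
\end{align}
where $u_0=\chi_{\Omega\setminus\A}u^e_0+\chi_\A u^i_0$.
\end{theorem}

In particular, $v_\ve$ and $g_\ve$ converge strongly stochastically two-scale in the mean on the membranes for every $t\in[0,T]$, and $u_\ve$ converges stochastically two-scale in the mean to $u_0$. This is the main theorem of \cite{PRR}. The uniformity in time and the strong convergences \eqref{eq:conv3} are not stated there.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
In Section \ref{sec:micro} we estimate the distance from $u_\ve$ to an arbitrary test function. In Section \ref{sec:limit} we relate $X_\ve$ to $X_0$ and pass to the limit. Solvability, which is standard, is verified in Section \ref{sec:wellposed}.

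\subsection{Estimates for the microscopic problem}\label{sec:micro}
We start with a classical extension (cf.\ \cite{CSJP}).

\begin{lemma}[Extension]\label{lm:extension}
There is a linear map $\Pi_\ve:X_\ve\to L^2(\Omega;\He)$ such that $\Pi_\ve z=z$ in $G_\ve$ and $\|\nabla\Pi_\ve z\|_\PP\le C\|\nabla z\|_\PP$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{1/2,d_0/(2\overline r)\}$. Fix a smooth $\vartheta:[0,1]\to[0,1]$ that vanishes on $[0,1-\delta]$ and has $\vartheta(1)=1$. Extend a function $f$ on the ring $1<|y|<1+\delta$, with mean $\bar f$, to the unit disc by
\[
\bar f+\vartheta(|y|)\Big(f\big((2-|y|)\,y/|y|\big)-\bar f\Big).
\]
This operation is bounded for the $L^2$ norm and, by the Poincar\'e inequality on the ring, for the $L^2$ norm of the gradient. Both bounds are scale invariant. Apply it to every cross section of every axon; the rings involved are disjoint and lie in $G_\ve$. The second bound controls $\nabla'\Pi_\ve z$. The first controls $\partial_1\Pi_\ve z$, because the operation commutes with $\partial_1$.
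\end{proof}

Let $\phi\in L^2(0,T;X_\ve)$ with $[\phi]\in C^1([0,T];L^4_\ve)$. Let $\gamma$ be its recovery variable, that is, $\partial_t\gamma=\theta[\phi]+a-b\gamma$ and $\gamma(0)=\Gamma_\ve$. The residual and the error of $\phi$ are
\begin{align*}
R_\ve(\phi;z)&=\E\int_\Sigma J_\ve z\,dS-(\jj_\ve(\nabla\phi),\nabla z)_\PP-\big(c_m\partial_t[\phi]+\Ion([\phi],\gamma),[z]\big)_\ve,\\
\mathcal E_\ve(\phi)&=\max_{[0,T]}\big(\|v_\ve-[\phi]\|_\ve^2+\|g_\ve-\gamma\|_\ve^2\big)+\int_0^T\big(\|\nabla(u_\ve-\phi)\|_\PP^2+\|v_\ve-[\phi]\|^4_{L^4_\ve}\big)\,dt .
\end{align*}

\begin{lemma}[Comparison estimate]\label{lm:comparison}
With a constant $C$ independent of $\phi$,
\begin{equation}\label{eq:comparison}
\mathcal E_\ve(\phi)\le C\Big(\|V_\ve-[\phi](0)\|_\ve^2+\max_{0\le s\le T}\int_0^sR_\ve(\phi;u_\ve-\phi)\,dt\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:apriori}
\int_0^T\big(\|\nabla u_\ve\|_\PP^2+\|v_\ve\|_{L^4_\ve}^4\big)\,dt\le C.
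\end{equation}
\end{lemma}

\begin{proof}
Put $z=u_\ve-\phi$ and $h=g_\ve-\gamma$. Testing \eqref{eq:weak-micro} with $z$ and using the chain rule \eqref{eq:chain}, we obtain
\[
\frac{c_m}2\frac d{dt}\|[z]\|_\ve^2+\big(\Ion(v_\ve,g_\ve)-\Ion([\phi],\gamma),[z]\big)_\ve+\big(\jj_\ve(\nabla u_\ve)-\jj_\ve(\nabla\phi),\nabla z\big)_\PP=R_\ve(\phi;z).
\]
Moreover, $\partial_th=\theta[z]-bh$ and $h(0)=0$. By \eqref{eq:monotone} and the inequality $(p^3-q^3)(p-q)\ge\frac14(p-q)^4$, the function $m=\frac{c_m}2\|[z]\|_\ve^2+\frac12\|h\|_\ve^2$ satisfies
\[
m'+\underline\sigma\|\nabla z\|_\PP^2+\tfrac1{12}\|[z]\|_{L^4_\ve}^4\le Cm+R_\ve(\phi;z).
\]
Integration over $(0,s)$ and Gronwall's inequality give \eqref{eq:comparison}.

For $\phi=0$ the residual is $\E\int_\Sigma J_\ve\Pi_\ve u_\ve\,dS+(\gamma,v_\ve)_\ve$. By \ref{H5}, \ref{H6} and Lemma \ref{lm:extension}, its integral over $(0,s)$ is at most $C\mathcal E_\ve(0)^{1/2}$. Hence $\mathcal E_\ve(0)\le C$.
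\end{proof}

\subsection{Compactness, test functions and passage to the limit}\label{sec:limit}
The next two lemmas are linear and do not involve the equation. The first describes weak limits of elements of $X_\ve$.

\begin{lemma}[Compactness]\label{lm:compactness}
Let $z_\ve$ be bounded in $L^2(0,T;X_\ve)$. Then there are a subsequence and $Z=(\varphi,w,\psi)\in L^2(0,T;X_0)$ such that
\begin{align}
\E\,\Pi_\ve z_\ve&\wto Z^e&&\text{in }L^2(0,T;\He),\label{eq:c1}\\
\Te[z_\ve]&\wto[Z]&&\text{in }L^2(0,T;L^2_\mu),\label{eq:c2}\\
\Te\nabla z_\ve&\wto DZ+\rho&&\text{in }L^2(0,T;L^2_\PP),\label{eq:c3}
\end{align}
where the field $\rho$ vanishes outside $\A$ and $\rho\cdot e_1=0$.
\end{lemma}

\begin{proof}
\emph{The extracellular part.} Put $\tilde z_\ve=\Pi_\ve z_\ve$. Choose a subsequence along which $\Te\nabla z_\ve$ converges weakly, $\Te\tilde z_\ve\wto\varphi$ and $\Te\nabla\tilde z_\ve\wto p$. Let $\alpha\in C_0^\infty((0,T)\times G)$, and let $\iiint$ denote integration in $dt\,dx\,d\PP$. For $\beta\in\mathcal C$,
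\[
\iiint\alpha\,\Te\tilde z_\ve\,\nabla_\omega\beta=-\ve\iiint\nabla'(\alpha\tilde z_\ve)\,\beta(T_{x'/\ve}\omega)\to0.
\]
So $\varphi$ is invariant under $T_y$, and by ergodicity it does not depend on $\omega$. Since $\E\tilde z_\ve=\E\Te\tilde z_\ve$ is bounded in $L^2(0,T;\He)$, we obtain \eqref{eq:c1}.

For $q\in L^2(\Omega)\times L^2_{\rm sol}$, the field $q(T_{x'/\ve}\omega)$ is divergence free in $\R^3$. Therefore
\[
0=\iiint\Te\nabla(\alpha\tilde z_\ve)\cdot q\to\iiint(\alpha p+\varphi\nabla\alpha)\cdot q=\iiint\alpha\,(p-\nabla\varphi)\cdot q .
\]
By the Weyl decomposition, $p-\nabla\varphi$ takes values in $V^2_{\rm pot}$. Let $w$ be its restriction to $\Omega\setminus\A$. Outside $\bar\A$ we have $\Te\nabla z_\ve=\Te\nabla\tilde z_\ve$, so \eqref{eq:c3} holds there.

\emph{The axons.} The function $\zeta_\ve=z_\ve-\tilde z_\ve$ vanishes in $G_\ve$, and its trace on $M_\ve$ from inside is $[z_\ve]$. Let $\eta_\ve$, defined on $\overline{F_\ve}$, be the mean of $\zeta_\ve$ over each cross section of each axon. The Poincar\'e and trace inequalities on a disc, rescaled to radius $\ve r_k$, and Jensen's inequality give
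\begin{equation}\label{eq:Poincare}
\|\zeta_\ve-\eta_\ve\|_\PP+\|[z_\ve]-\eta_\ve\|_\ve\le C\ve\|\nabla'\zeta_\ve\|_\PP,\qquad\|\partial_1\eta_\ve\|_\PP\le\|\partial_1\zeta_\ve\|_\PP .
\end{equation}
By Lemma \ref{lm:shift}(iii), $f_\ve=\tau_{-\ve}\Te\eta_\ve$ is constant on discs. It vanishes on the bases, and by \eqref{eq:Poincare} and Lemma \ref{lm:shift}(i) it is bounded in $L^2(0,T;\Hi)$. Let $\psi$ be its weak limit along a further subsequence. By \eqref{eq:weak-shift}, $\Te\eta_\ve=\tau_\ve f_\ve$ tends weakly to $\psi$ in $L^2(0,T;L^2_\mu)$ and to $\chi_\A\psi$ in $L^2(0,T;L^2_\PP)$. With \eqref{eq:Poincare}, this gives \eqref{eq:c2} and $\Te z_\ve\wto\varphi+\chi_\A\psi$. Applying $\partial_1$ to the last relation identifies the first component of \eqref{eq:c3} on $\A$.
\end{proof}

The second lemma shows that a dense set of triples is attained by strong limits. We call $U=(\varphi,w,\psi)$ \emph{regular} if
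\begin{itemize}
\item $\varphi\in C^\infty([0,T]\times\overline G)$ vanishes on the bases;
\item $w=\nabla_\omega\varphi_1$ on $\Omega\setminus\A$, where $\varphi_1$ is a finite sum of products $\alpha(t,x)\beta(\omega)$ with $\alpha\in C_0^\infty([0,T]\times G)$ and $\beta\in\mathcal C$;
\item $\psi\in C^1([0,T];\Hi\cap L^4_\mu)$.
\end{itemize}

\begin{lemma}[Test functions]\label{lm:test}
For a regular $U$, set
\[
\phi_\ve=\varphi+\ve\varphi_1(t,x,T_{x'/\ve}\omega)\ \text{ in }G_\ve,\qquad\phi_\ve=(\varphi+\psi)^\ve\ \text{ in }F_\ve .
\]
Then $\phi_\ve$ is admissible in Lemma \ref{lm:comparison}, $\phi_\ve=\varphi$ on $\Sigma$, and
\[
\Te\nabla\phi_\ve\to DU\ \text{ in }L^2(0,T;L^2_\PP),\qquad\Te[\phi_\ve]\to[U]\ \text{ in }C^1([0,T];L^4_\mu).
\]
\end{lemma}

\begin{proof}
The function $\phi_\ve$ vanishes on the bases and does not depend on $x'$ within an axon. By Lemma \ref{lm:shift}(ii),
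\begin{align*}
\Te\nabla\phi_\ve&=(1-\kappa_\ve)(\nabla\varphi+\nabla_\omega\varphi_1+\ve\nabla_x\varphi_1)+\kappa_\ve\tau_\ve\partial_1(\varphi+\psi)\,e_1,\\
\Te[\phi_\ve]&=\kappa_\ve\big(\tau_\ve(\varphi+\psi)-\varphi-\ve\varphi_1\big).
\end{align*}
These formulas give admissibility. The limits follow from \eqref{eq:kappa} and the strong convergence of $\tau_\ve$ to the identity. They are uniform in $t$, also for $\partial_t\Te[\phi_\ve]$, because strongly convergent contractions converge uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conv1}--\eqref{eq:conv3}]
It suffices to show that every sequence $\ve\to0$ has a subsequence along which the convergences hold. By \eqref{eq:apriori}, we may apply Lemma \ref{lm:compactness} to $u_\ve$. Denote the limit triple by $\bar U$. Again by \eqref{eq:apriori}, $\Te v_\ve\wto[\bar U]$ in $L^4(0,T;L^4_\mu)$.

\emph{Step 1: the limit $\ve\to0$.} Fix a regular $U$. Let $\phi_\ve$ be given by Lemma \ref{lm:test}, with recovery variable $\gamma_\ve$. Let $\gamma$ solve $\partial_t\gamma=\theta[U]+a-b\gamma$ with $\gamma(0)=\Gamma_0$. By \ref{H5} and the variation of constants formula, $\Te\gamma_\ve\to\gamma$ in $C([0,T];L^2_\mu)$. Lemma \ref{lm:test} and \eqref{eq:kappa} then give the strong convergences
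\begin{align*}
\Te\big(c_m\partial_t[\phi_\ve]+\Ion([\phi_\ve],\gamma_\ve)\big)&\to c_m\partial_t[U]+\Ion([U],\gamma)&&\text{in }L^{4/3}(0,T;L^{4/3}_\mu),\\
\Te\,\jj_\ve(\nabla\phi_\ve)&\to\jj_0(DU)&&\text{in }L^2(0,T;L^2_\PP).
\end{align*}
The boundary term of $R_\ve(\phi_\ve;u_\ve-\phi_\ve)$ equals $\int_\Sigma J_\ve(\E\,\Pi_\ve u_\ve-U^e)\,dS$, and $J_\ve$ converges strongly by \ref{H6}. After unfolding, each of the three terms of the residual therefore pairs a strongly convergent factor with a weakly convergent one. The field $\rho$ of \eqref{eq:c3} does not contribute, since $\jj_0(DU)$ is parallel to $e_1$ on $\A$. Hence
\[
\int_0^sR_\ve(\phi_\ve;u_\ve-\phi_\ve)\,dt\to\int_0^sR_0(U;\bar U-U)\,dt,
\]
where
\[
R_0(U;Z)=\int_\Sigma J_0Z^e\,dS-(\jj_0(DU),DZ)_\PP-\big(c_m\partial_t[U]+\Ion([U],\gamma),[Z]\big)_\mu .
\]
The convergence is uniform in $s$: if $s_\ve\to s$, the strongly convergent factors remain so after multiplication by $\chi_{(0,s_\ve)}$. Now \eqref{eq:comparison} yields
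\begin{equation}\label{eq:limsup}
\limsup_{\ve\to0}\mathcal E_\ve(\phi_\ve)\le C\Big(\|V_0-[U](0)\|_\mu^2+\int_0^T|R_0(U;\bar U-U)|\,dt\Big).
\end{equation}

\emph{Step 2: the limit $U\to U_0$.} Let $\mathcal V=L^2(0,T;\Hi)\cap L^4(0,T;\K\cap L^4_\mu)$. Equation \eqref{eq:weak-hom} with $\varphi=0$ shows that $\partial_tv_0\in\mathcal V'$. There are regular triples $U_n$ such that
\begin{gather*}
U_n\to U_0\ \text{ in }L^2(0,T;X_0),\\
[U_n]\to v_0\ \text{ in }\mathcal V\cap C([0,T];L^2_\mu),\qquad\partial_t[U_n]\to\partial_tv_0\ \text{ in }\mathcal V'.
\end{gather*}
Indeed, the first two components of $U_n$ are chosen by density. For the third, extend $v_0$ evenly across $t=0$ and convolve in time with a mollifier supported in $(0,T/n)$. Since $v_0$ is continuous, the derivative of its even extension is the odd extension of $\partial_tv_0$, so the derivatives converge too. The recovery variables $\gamma_n$ of $U_n$ tend to $g_0$ in $C([0,T];L^2_\mu)$. By \eqref{eq:two-scale},
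\begin{multline*}
R_0(U_n;Z)=c_m\langle\partial_tv_0-\partial_t[U_n],[Z]\rangle+\big(\Ion(v_0,g_0)-\Ion([U_n],\gamma_n),[Z]\big)_\mu\\
+\big(\jj_0(DU_0)-\jj_0(DU_n),DZ\big)_\PP .
\end{multline*}
Take $Z=\bar U-U_n$. Then $[Z]$ is bounded in $\mathcal V$ and $DZ$ in $L^2(0,T;L^2_\PP)$, while the factors paired with them tend to zero in the dual spaces. So the right-hand side of \eqref{eq:limsup} with $U=U_n$ tends to zero. For the test functions $\phi_\ve^n$ built from $U_n$, this means
\[
\lim_{n\to\infty}\limsup_{\ve\to0}\mathcal E_\ve(\phi^n_\ve)=0 .
\]

\emph{Step 3: conclusion.} Write
\[
\Te v_\ve-v_0=\Te(v_\ve-[\phi^n_\ve])+(\Te[\phi^n_\ve]-[U_n])+([U_n]-v_0).
\]
Let $\ve\to0$ and then $n\to\infty$. Since $\Te$ is an isometry, all three terms tend to zero in $C([0,T];L^2_\mu)\cap L^4(0,T;L^4_\mu)$. The same splitting gives $\Te g_\ve\to g_0$ and $\Te\nabla u_\ve\to DU_0$ in the stated norms. The first component of the last convergence is $\partial_1\Te u_\ve\to\partial_1u_0$. Integrating from $x_1=0$, we get $\Te u_\ve\to u_0$.
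\end{proof}

\subsection{Well-posedness of the two problems}\label{sec:wellposed}
We use the following case of the existence theorem for sums of monotone operators; see \cite[Chapter 2, Theorem 1.4 and Remark 1.8]{Lions} and \cite[Section III.4]{Showalter}.

\begin{quote}
Let $H$ be a separable closed subspace of $L^2$ over a finite measure space. Let $Y$ be a separable Hilbert space continuously embedded in $H$, with $Y\cap L^4$ dense in $H$. Let $\mathcal L(t):Y\to Y'$ be continuous, monotone and measurable in $t$. Suppose that, for some $\ell\in L^2(0,T)$,
\[
\|\mathcal L(t)v\|_{Y'}\le C\|v\|_Y+\ell(t),\qquad\langle\mathcal L(t)v,v\rangle\ge C^{-1}\|v\|_Y^2-\ell(t)^2 .
\]
Then, for $f\in L^2(0,T;H)$ and a given $v(0)\in H$, the equation
\[
c_m\partial_tv+\mathcal L(t)v+v^3/3=f\quad\text{in }(Y\cap L^4)'
\]
has exactly one solution in $\mathcal V=L^2(0,T;Y)\cap L^4(0,T;H\cap L^4)$. Moreover, every $v\in\mathcal V$ with $\partial_tv\in\mathcal V'$ belongs to $C([0,T];H)$ and satisfies
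\begin{equation}\label{eq:chain}
\frac d{dt}\|v\|_H^2=2\langle\partial_tv,v\rangle .
\end{equation}
\end{quote}

We first check that $\|DU\|_\PP$ is an equivalent norm on $X_0$. Let $U=(\varphi,w,\psi)$ be regular and independent of time, and let $\phi_\ve$ be as in Lemma \ref{lm:test}. Each value of $\Pi_\ve\phi_\ve$ is an average of values of $\varphi+O(\ve)$ taken within distance $O(\ve)$. Hence $\Pi_\ve\phi_\ve\to\varphi$ uniformly, and Lemmas \ref{lm:extension} and \ref{lm:test} give
\[
\|\nabla\varphi\|_{L^2(G)}\le\liminf_{\ve\to0}\|\nabla\Pi_\ve\phi_\ve\|_\PP\le C\|DU\|_\PP .
\]
By density this holds on all of $X_0$. The bounds for $w$ and $\partial_1\psi$ follow by subtraction.

Both problems can now be treated at once. Let $(X,H)$ be $(X_\ve,L^2_\ve)$ or $(X_0,\K)$. The current term of \eqref{eq:weak-micro} or \eqref{eq:two-scale} defines a continuous, strongly monotone operator $\mathcal B:X\to X'$ of linear growth, which is the derivative of a convex functional. The boundary term defines $J\in L^2(0,T;X')$. Let $Y=\{[u]:u\in X\}$, with the quotient norm. It contains all products $\alpha(x)\chi_E(\omega)$ with $\alpha\in C_0^\infty(G)$ that belong to $H$, so $Y\cap L^4$ is dense in $H$.

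For $v\in Y$, convex minimization gives a unique $u\in X$ such that $[u]=v$ and $\mathcal Bu-J(t)$ vanishes on all elements with zero jump. This functional defines $\mathcal L(t)v\in Y'$. As in Lemma \ref{lm:cell}, $u$ depends continuously on $(v,J(t))$, and $\|u\|_X\le C(\|v\|_Y+\|J(t)\|_{X'})$. Since also $\|v\|_Y\le\|u\|_X$, the operator $\mathcal L(t)$ inherits from $\mathcal B$ all the properties required above.

It remains to achieve $f=v+\mathbf Pg$, where $g$ is the recovery variable of $v$ and $\mathbf P$ is omitted in the microscopic case. By \eqref{eq:chain}, solutions with right-hand sides $f,\tilde f$ and the same initial value satisfy
\[
c_m\|v(t)-\tilde v(t)\|_H\le\int_0^t\|f-\tilde f\|_H\,ds .
\]
Consider the map that sends $v\in C([0,T];H)$ to the solution with right-hand side $v+\mathbf Pg$. By this inequality, some power of it is a contraction. Its unique fixed point is the required solution. This completes the proof of Theorem \ref{th:main}.\hfill$\square$

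\begin{remark}
In \eqref{eq:weak-micro} take $z=\chi_E(\omega)(\chi_{F_\ve}\varphi^i+\chi_{G_\ve}\varphi^e)$, where $E\in\mathcal F$ and $\varphi^i,\varphi^e$ run over a countable dense set of smooth functions in $\He$. It follows that almost every realization of $u_\ve$ is a weak solution of \eqref{eq:micro} at fixed $\omega$. That solution is unique by the argument above, so $u_\ve$ is the solution considered in \cite{PRR}.
\end{remark}

\appendix
\section{The assumptions on the data}\label{sec:data}
We compare \ref{H5} and \ref{H6} with the assumptions in \cite[Section 4]{PRR}. The condition on $\Gamma_\ve$ is the same in both papers.

\emph{The excitation.} In \cite{PRR}, $J_\ve\wto J_0$ in $L^2((0,T)\times\Sigma)$, and $\partial_tJ_\ve$ is bounded in that space. The map $L^2(\Sigma)\to\He'$ is compact, being the adjoint of the trace. The Arzel\`a--Ascoli theorem gives $J_\ve\to J_0$ in $C([0,T];\He')$, which implies \ref{H6}.

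\emph{The initial potential.} In \cite{PRR}, $V_\ve$ is the trace of a function that is bounded in $\He$, and it converges two-scale to $V_0$. Lemma \ref{lm:compactness}, applied to $z_\ve=\chi_{F_\ve}V_\ve$, shows that $V_0\in\K$. A remark in \cite{PRR} adds that the convergence is strong, and with this \ref{H5} holds.

For deterministic $V_\ve$, strong convergence is indeed automatic. The unfolded trace is then $\kappa_\ve V_\ve(x)$, which is precompact in $L^2_\mu$ as $\ve\to0$, by Rellich's theorem and \eqref{eq:kappa}.

For random $V_\ve$ it is not automatic. Take $V_\ve=\alpha(x)\beta(\omega)$, where $0\ne\alpha\in C_0^\infty(G)$ and $\beta\ne0$ is bounded with $\E\beta=0$. Let $f(x,\omega)$ be the product of a function in $C_0(G)$ and a bounded measurable function of $\omega$. By the ergodic theorem for random measures \cite[Section 12.2]{DVJ},
\[
\ve\int_{M_\ve(\omega)}f(x,T_{x'/\ve}\omega)\,dS\to\int_\Omega\int_Gf\,dx\,d\mu
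\]
almost surely, and the left-hand side is uniformly bounded. Hence $V_\ve$ converges two-scale to $0$, whereas $\|V_\ve\|_\ve^2\to\mu(\Omega)\|\alpha\|_{L^2(G)}^2\,\E\beta^2>0$. For these data the conclusion of the theorem fails at $t=0$. Strong convergence of $V_\ve$ must therefore be read as part of the hypothesis in \cite{PRR}, and \ref{H5} excludes no data for which the theorem stated there is true.

\end{document}
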